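# Positivity of chromatic symmetric functions in partially commuting variables, and the Foley–Hoàng–Merkel conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlberg and van Willigenburg proved that the chromatic symmetric function in noncommuting variables, $Y_G$, is $e$-positive only for disjoint unions of complete graphs. We let the variables at an arbitrary set of vertices commute, and classify hereditary $e$-positivity for every such set. The fully commutative case proves the conjecture of Foley, Hoàng and Merkel that every claw-free, net-free graph is $e$-positive. We also strengthen the sign theorem of Dahlberg and van Willigenburg for the $\mathbf x$-basis: we interpret every coefficient and determine which ones vanish.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $V=[n]$. Gebhard and Sagan [GS] defined
$$Y_G=\sum_\kappa x_{\kappa(1)}\cdots x_{\kappa(n)},$$
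where $\kappa$ runs over proper colourings and the variables do not commute. Letting them commute gives Stanley's $X_G$ [S95].

For a set partition $\pi$ of $V$, put $e_\pi=Y_{K_\pi}$, where $K_\pi$ is the union of the complete graphs on the blocks. Let $p_\pi$ be the sum of the monomials whose variables are constant on each block. The basis $\mathbf x_\sigma$ of [BHRZ] is defined by $p_\pi=\sum_{\sigma\le\pi}\mathbf x_\sigma$, where $\le$ is refinement.

The main theorems of Dahlberg and van Willigenburg [DvW, Theorems 4.14 and 4.8] are:

- $Y_G$ is $e$-positive if and only if $G$ is a disjoint union of complete graphs.
- If $G$ has $k$ components, then $(-1)^{n-k}Y_G$ is $\mathbf x$-positive.

Fix a set $R\subseteq V$ of *roots*. Let $Y_{G,R}$ be the average of $Y_{\gamma G}$ over all permutations $\gamma$ of $V\setminus R$. Call $G$ **$R$-positive** if $Y_{G,R}$ is $e$-positive. Call it **hereditarily $R$-positive** if every induced subgraph $H$ is $(R\cap V(H))$-positive.

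### Previous results

For $R=V$, this is the positivity classified in [DvW].

For $|R|=1$, it is the $(e)$-positivity of [GS], studied further in [AWW]. Natural unit interval graphs are $(e)$-positive at their first vertex. This is a reformulation, given in Section 6, of a theorem of Huh, Hwang, Kim, Kim and Oh [HHKKO].

For $R=\varnothing$, it is the $e$-positivity of $X_G$. This is known for:

- graphs with stability number $\alpha\le2$ [S95];
- incomparability graphs of $(3+1)$-free posets, by Hikita [H] and Guay-Paquet [GP] (see [O] for the $q$-analogue for unit interval graphs);
- proper circular-arc graphs, by Vailaya [V].

The *claw* is $K_{1,3}$. The *net* is a triangle with a pendant vertex at each corner. All three classes above are (claw, net)-free, meaning that neither graph occurs as an induced subgraph. Foley, Hoàng and Merkel [FHM] conjectured in 2018 that the hereditarily $e$-positive graphs are exactly the (claw, net)-free graphs, and checked this up to nine vertices. To my knowledge the conjecture has remained open.

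### New results

**Theorem 1.** *A graph $G$ is hereditarily $R$-positive if and only if every component $C$ satisfies the following.*

- *(a) If $C$ has no root, then $C$ is (claw, net)-free.*
- *(b) If $C$ has exactly one root $v$, then the graph $C^+$ obtained by attaching a pendant vertex to $v$ is (claw, net)-free.*
- *(c) If $C$ has at least two roots, then $C$ is complete.*

*In particular, $X_G$ is $e$-positive for every (claw, net)-free graph, and the Foley–Hoàng–Merkel conjecture holds.*

With enough roots, heredity is not needed. The case $R=V$ of the next theorem is the classification in [DvW].

**Theorem 2.** *Suppose $R$ contains more than half of the vertices of each component. Then $G$ is $R$-positive if and only if it is a disjoint union of complete graphs.*

"More than half" cannot be replaced by "at least half". For the 4-cycle with adjacent roots $1,2$, we have $Y_{G,R}=\frac12(e_{1234}+e_{12/34})$.

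For the $\mathbf x$-basis, call $w\in\mathbb R^V$ *$\sigma$-generic* if $\sum_{v\in U}w_v=0$ exactly when $U$ is a union of blocks of $\sigma$. Almost every $w$ with zero sum on each block is $\sigma$-generic. A *$w$-flow* on an orientation is a real function on its edges with net outflow $w_v$ at each vertex $v$.

**Theorem 3.** *Let $G$ have $k$ components, and let $w$ be $\sigma$-generic. Then $(-1)^{n-k}[\mathbf x_\sigma]Y_G$ is the number of acyclic orientations of $G$ that carry a strictly positive $w$-flow. This number is nonzero if and only if each block of $\sigma$ lies in a component of $G$ and each edge lies on a path whose ends are in a common block.*

In [DvW] the full expansion was found for trees, and only the sign in general.

Theorem 1 uses the positivity theorems of [V] and [HHKKO] as inputs, so it is not a new proof of Hikita's theorem. Its main new ingredients are a direct proof for $\alpha\le3$ (Section 3) and a reduction for $\alpha\ge4$ (Sections 4 and 5). Theorems 2 and 3 do not use those inputs.

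## 2. Preliminaries

A *triad* is a stable set of size three. *Twins* are vertices with the same closed neighbourhood. We write $u\sim v$ for adjacency. We write $(c;u,v,w)$ for a claw with centre $c$, and $(a,b,c;a',b',c')$ for a net with triangle $abc$ and pendant edges $aa',bb',cc'$.

For a nonempty graph $H$ with chromatic polynomial $\chi_H$, put $\operatorname{ao}(H)=(-1)^{|V(H)|-1}[q]\chi_H(q)$. By Greene and Zaslavsky [GZ], this counts the acyclic orientations whose unique source is any prescribed vertex. It is positive exactly when $H$ is connected.

Let $\pi(S)$ be the partition of $V$ into the components of $(V,S)$. By [GS],
$$Y_G=\sum_{S\subseteq E}(-1)^{|S|}p_{\pi(S)}=\sum_\pi p_\pi\prod_{B\in\pi}(-1)^{|B|-1}\operatorname{ao}(G[B]).\tag{1}$$
Comparing coefficients of $p_{\hat1}$, where $\hat1$ is the one-block partition, gives
$$[e_{\hat1}]Y_G=\operatorname{ao}(G)/(n-1)!>0\quad\text{for connected }G.\tag{2}$$

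Relabelling permutes the $e_\pi$. So $G$ is $R$-positive exactly when the $e$-coefficients of $Y_G$ have nonnegative sum over each orbit of $\mathfrak S_{V\setminus R}$. In particular, $R$-positivity implies $R'$-positivity for $R'\subseteq R$.

The $e$-expansion of $Y_G$ is the product of those of its components, where partitions multiply by disjoint union. Hence $G$ is $R$-positive if each component is positive for its own roots.

We use three external theorems.

**Theorem A** (Vailaya [V]). *If $G$ is a proper circular-arc graph, that is, the intersection graph of arcs of a circle none of which contains another, then $X_G$ is $e$-positive.*

The *tent* is the complement of the net, and the *prism* is the complement of $C_6$. The wheel $W_k$ is $C_k$ together with a vertex adjacent to all of it. We write $+$ for disjoint union of graphs.

**Theorem B** (Tucker [T]; Lin, Soulignac and Szwarcfiter [LSS]; in this form [CWY, §2]). *A connected graph with no induced claw, net, tent, prism, $W_4$, $W_5$ or $C_4+K_1$ is a proper circular-arc graph.*

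**Theorem C** ([HHKKO], positivity of the Abreu–Nigro functions at $q=1$). *Let $\mathbf m:[n]\to[n]$ be nondecreasing with $\mathbf m(i)\ge i$. For $0\le k<n$, the symmetric function*
$$g_k=\sum_\tau(-1)^{|\tau_1|-n+k}\,h_{|\tau_1|-n+k}\prod_{j\ge2}(-1)^{|\tau_j|-1}p_{|\tau_j|}$$
*is $e$-positive. The sum is over permutations with $\tau(i)\le\mathbf m(i)$ for all $i$. Their cycles are $\tau_1,\tau_2,\dots$, with $1\in\tau_1$, and $h_r=0$ for $r<0$.*

## 3. Stability number at most three

**Theorem 4.** *If $G$ is (claw, net)-free and $\alpha(G)\le3$, then $X_G$ is $e$-positive.*

The unit interval case is due to Cho and Hong [CH]. Our proof uses Stanley's homomorphism [S98] and the pyramids of Viennot's theory of heaps [Vi].

### Step 1: reduction to three variables

Work in $\mathcal A=\mathbb Q[z_v:v\in V]/(z_v^2:v\in V)$, ordered coefficientwise, and put $z^U=\prod_{v\in U}z_v$. Define a ring map $\varphi$ from symmetric functions to $\mathcal A$ by
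$$\varphi(e_k)=\sum_{U\text{ stable},\ |U|=k}z^U.$$
The Cauchy identity gives $\prod_i\sum_kx_i^k\varphi(e_k)=\sum_\lambda e_\lambda(x)\varphi(m_\lambda)$. The coefficient of $z^V$ on the left is $X_G$. It therefore suffices to prove $\varphi(m_\lambda)\ge0$ for all $\lambda$.

Since $\varphi(e_k)=0$ for $k\ge4$, the map factors through symmetric polynomials in three variables $y_1,y_2,y_3$. We omit $\varphi$ for the rest of this section. Put
$$P_b=m_{(b,b)}=(y_1y_2)^b+(y_1y_3)^b+(y_2y_3)^b\qquad(b\ge1).$$
We have $m_\lambda=e_3^{\lambda_3}m_{(\lambda_1-\lambda_3,\lambda_2-\lambda_3)}$ when $\lambda$ has at most three parts, and $m_\lambda=0$ otherwise. So it suffices to treat $p_c$, $P_b$ and $m_{(b+c,b)}$ for $b,c\ge1$. Expanding $p_cP_b$ gives
$$m_{(b+c,b)}=p_cP_b-e_3^{\min(b,c)}Q,\qquad Q=\begin{cases}p_{c-b}&c>b,\\3&c=b,\\P_{b-c}&c<b.\end{cases}\tag{3}$$

### Step 2: pyramids

Let $\Gamma$ be a finite graph in which each vertex $f$ carries a positive integer *size* $d(f)$ and a nonconstant monomial $z^f\in\mathcal A$. Extend $d$ additively and $z$ multiplicatively to vertex sets. Put
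$$I_\Gamma(s)=\sum_{U\text{ stable}}(-1)^{|U|}s^{d(U)}z^U.$$
A *pyramid* is a nonempty set $U$ with an acyclic orientation of $\Gamma[U]$ that has a unique source.

Since $(z^f)^2=0$, we have $I_\Gamma^q=\sum_U(-1)^{|U|}\chi_{\Gamma[U]}(q)s^{d(U)}z^U$, an identity of polynomials in $q$. Its linear term gives $-\log I_\Gamma=\sum_{U\ne\varnothing}\operatorname{ao}(\Gamma[U])s^{d(U)}z^U$. Hence
$$-sI_\Gamma'/I_\Gamma=\sum_{\text{pyramids}}d(\text{source})\,s^{d(U)}z^U.\tag{4}$$

For $\Gamma=G$ with all sizes $1$, we have $I_G=\prod_i(1-y_is)$. Thus $p_c\ge0$, and $p_c$ enumerates the pyramids of $G$ with $c$ vertices.

### Step 3: a pyramid model for $P_b$

We will construct $\Gamma$ with
$$I_\Gamma=\prod_{i<j}(1-y_iy_js)=1-e_2s+e_1e_3s^2-e_3^2s^3.\tag{5}$$

In this section a *pair* is a stable set of size two. Two disjoint pairs are *linked* if $G$ has a perfect matching between them. Let $i_k$ be the sum of $z^{f_1}\cdots z^{f_k}$ over all sets of $k$ disjoint, mutually unlinked pairs.

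**Lemma 5.** *We have $i_1=e_2$, $i_2=e_1e_3$, $i_3\le e_3^2$, and $i_k=0$ for $k\ge4$.*

*Proof.* The first equality is immediate.

Two unlinked pairs span at least one edge, since $\alpha\le3$, and they span no two disjoint edges. So they induce $K_2+2K_1$ or $K_{1,2}+K_1$. A 4-set containing a triad induces one of the same two graphs, because the fourth vertex has one or two neighbours in the triad. The first graph has two triads and two splittings into unlinked pairs. The second has one of each. Thus $i_2=e_1e_3$.

Now let $W$ be a union of disjoint, mutually unlinked pairs. We claim that $G[W]$ has no triangle. A triangle would have the form $f_1g_1h_1$ for three pairs $f=\{f_1,f_2\}$, $g=\{g_1,g_2\}$, $h=\{h_1,h_2\}$. As these are unlinked, $\{f_2,g_2,h_2\}$ is a triad. Draw an arrow $f\to g$ if $f_1\sim g_2$, and similarly for the other ordered choices. Each of $f,g,h$ has an outgoing arrow, since $\alpha\le3$. Opposite arrows would link two pairs. So the arrows form a directed triangle, and the six vertices induce a net. This proves the claim.

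Being claw-free and triangle-free, $G[W]$ is a disjoint union of paths and cycles of length at least four. If $|W|=8$, at most one component is an odd cycle, so $\alpha(G[W])\ge7/2$. This is impossible, and hence $i_k=0$ for $k\ge4$.

Let $|W|=6$. A 5-cycle would contain two of the pairs, and they would be linked. So $G[W]$ is bipartite, and $\alpha\le3$ forces every component to have even order. There are three cases.

- $G[W]=3K_2$. Then $[z^W]e_3^2=8$, and $W$ has eight splittings into pairs.
- $G[W]$ is an edge together with a path $1234$ or a 4-cycle $1234$. Then $[z^W]e_3^2=4$. In a splitting, exactly one pair lies inside $\{1,2,3,4\}$. It is not $14$, since the other two pairs would then be linked. So it is $13$ or $24$, giving at most four splittings.
- $G[W]$ is a path or cycle $123456$. Then $[z^W]e_3^2=2$. The possible splittings are $13|25|46$, $14|25|36$, $14|26|35$, $15|24|36$ and $16|24|35$. Each of the last four contains two linked pairs.

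In every case $[z^W]i_3\le[z^W]e_3^2$. ∎

Define $\Gamma$ as follows. It has one vertex of size $1$ for each pair, and two pairs are adjacent if they intersect or are linked. For each monomial of $e_3^2-i_3$, counted with multiplicity, it has an *extra* vertex of size $3$. An extra vertex carries that monomial and is adjacent to all other vertices.

Lemma 5 gives (5). By (4), $P_b\ge0$. More precisely, $P_b$ enumerates the pyramids of $\Gamma$ of total size $b$, where a pyramid with an extra source also carries an index $j\in\{1,2,3\}$.

### Step 4: an injection

Every stable set $S$ disjoint from a triad $T$ can be matched into $T$ by edges of $G$. Indeed, for $S'\subseteq S$ the set $S'\cup(T\setminus N(S'))$ is stable, so $|N(S')\cap T|\ge|S'|$, and Hall's theorem applies. Fix a perfect matching between every two disjoint triads.

Put $k=\min(b,c)$. A term of $e_3^kQ$ in (3) consists of disjoint triads $T_1,\dots,T_k$ and a term of $Q$ whose monomial avoids them. Choose $u_1\in T_1$ by a fixed rule, as follows.

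- If the term of $Q$ is a pyramid $H$ of $G$, let $u_1$ be a neighbour of its source.
- If it is a pyramid $F$ of $\Gamma$ whose source is a pair $g$, choose $u_1$ so that $T_1\setminus\{u_1\}$ is linked to $g$.
- Otherwise it is an index $j\in\{1,2,3\}$, either alone (when $b=c$) or attached to a pyramid $F$ with an extra source. Let $u_1$ be the $j$th smallest element of $T_1$.

Take $H$ or $F$ to be empty where it has not been defined. Let $u_{i+1}\in T_{i+1}$ be matched to $u_i$, and put $f_i=T_i\setminus\{u_i\}$. Then $u_i\sim u_{i+1}$, and $f_i$ is linked to $f_{i+1}$.

Add $u_1,\dots,u_k$ to $H$ in turn, directing all new edges away from the new vertex. Each new vertex is adjacent to the previous source, if there is one, so each stage is a pyramid. Add $f_1,\dots,f_k$ to $F$ in the same way. The result is a term of $p_cP_b$ with the same monomial.

Deleting the source $k$ times from each pyramid recovers all $u_i$ and $f_i$, as well as $H$ and $F$. This determines the $T_i$, and $u_1$ determines $j$ when it is present. The map is therefore injective, and (3) gives $m_{(b+c,b)}\ge0$. This proves Theorem 4. ∎

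## 4. Structure when the stability number is at least four

A vertex outside a set is *mixed* on it if it has both a neighbour and a non-neighbour there. A *homogeneous pair* $(A,B)$ consists of two disjoint nonempty cliques such that no vertex outside $A\cup B$ is mixed on either. A *square* of two cliques $A,B$ is an induced cycle $a_1a_2b_2b_1$ with $a_i\in A$ and $b_i\in B$.

**Proposition 6.** *Let $G$ be connected and (claw, net)-free, with $\alpha(G)\ge4$.*

1. *If $G$ has an induced $C_4+K_1$, then $G$ has a homogeneous pair each of whose vertices lies in a square.*
2. *Otherwise $G$ is a proper circular-arc graph.*

Related structural results appear in [NS]. Growing a pair of cliques along squares is a technique familiar from the work of Chudnovsky and Seymour.

Throughout this section $G$ is as in the proposition, and $S$ is a stable set of size four. Let $D$ be the seven-vertex graph formed by two triangles $hab$ and $ha'b'$ and the further edges $xa,xa',yb,yb'$.

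**Lemma 7.** *$G$ has no induced tent and no induced $D$.*

*Proof.* Write the tent as a triangle $abc$ with $a'\sim b,c$, $\ b'\sim a,c$ and $c'\sim a,b$, and put $T=\{a',b',c'\}$. In $D$ put $T=\{h,x,y\}$. In both graphs $T$ is a triad, and every other vertex has two neighbours in $T$. We first prove the following for every induced copy $F$ of either graph.

$(*)$ *If $s\notin F$ has exactly one neighbour $t$ in $T$, then $s$ and $t$ have the same neighbours in $F-t$. Thus $s$ can replace $t$ in the copy.*

For the tent, we may take $t=a'$. Then $s\not\sim a$, because of $(a;s,b',c')$. The vertex $s$ is adjacent to $b$ or $c$, because of $(a',b,c;s,c',b')$. If, say, $s\sim b$, then also $s\sim c$, because of $(b;s,c,c')$.

For $D$, first take $t=x$; the case $t=y$ is symmetric. Then $s\not\sim b,b'$, because of $(b;s,h,y)$ and $(b';s,h,y)$. By $(x;s,a,a')$ we may assume $s\sim a$. Then $s\sim a'$, because of $(h,a,b;a',s,y)$.

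Now take $t=h$. If $(*)$ fails, we may assume by symmetry that $s\not\sim a$. Then either $(b;s,a,y)$ is a claw or $(h,a,b;s,x,y)$ is a net. This proves $(*)$.

Next, every vertex outside $T$ has a neighbour in $T$. Otherwise there is a vertex $r$ at distance two from $T$, with $r\sim s\sim t\in T$. By claw-freeness, $t$ is the only neighbour of $s$ in $T$. Replace $t$ by $s$, and apply $(*)$ to $r$ in the new copy. Then $r$ has a neighbour in $F\setminus T$. That vertex is the centre of a claw with $r$ and two vertices of $T$, a contradiction.

Finally, choose a copy with $|T\cap S|$ maximum. We have $|S\setminus T|>|T\setminus S|$. Each vertex of $T\setminus S$ has at most two neighbours in $S$, and vertices of $T\cap S$ have none. So some $s\in S\setminus T$ has at most one neighbour in $T$. It then has exactly one, and $(*)$ increases $|T\cap S|$, a contradiction. ∎

We will use the following consequence of claw-freeness.

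$(\dagger)$ *If a vertex outside an induced cycle of length at least four is adjacent to a vertex $c$ of the cycle, then it is adjacent to a neighbour of $c$ on the cycle.*

**Proof of Proposition 6(1).** There is an induced 4-cycle $C$ with a vertex $x$ at distance two from it. Let $y$ be adjacent to $x$ and to a vertex of $C$. The neighbours of $y$ on $C$ form a clique, by claw-freeness, and so form an edge, by $(\dagger)$.

Consider pairs of disjoint cliques $A,B\subseteq V\setminus\{x,y\}$, each of size at least two, such that:

- $y$ is adjacent to all of $A$ and none of $B$;
- $x$ has no neighbour in $A\cup B$;
- every partition of $A$, or of $B$, into two nonempty parts has a square meeting both parts.

The cycle $C$ provides such a pair. Choose one with $|A\cup B|$ maximum. The last condition puts each of its vertices in a square. For a square $a_1a_2b_2b_1$ and a vertex $u\notin A\cup B$, we prove two statements.

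*(i) If $u\sim a_1$ and $u\not\sim a_2$, then $u\sim b_1,b_2$ and $u\not\sim x,y$.*

We have $u\sim b_1$, because of $(a_1;u,a_2,b_1)$. Suppose $u\sim x$. Then $u\not\sim b_2$, because of $(u;x,a_1,b_2)$. If $u\sim y$, the triangle $yua_1$ forms a tent with $x,a_2,b_1$. If $u\not\sim y$, the triangles $a_1ya_2$ and $a_1ub_1$ form $D$ with $x,b_2$. Both contradict Lemma 7, so $u\not\sim x$. Now $u\not\sim y$, because of $(y;x,u,a_2)$, and $u\sim b_2$, because of $(y,a_1,a_2;x,u,b_2)$.

*(ii) If $u\sim b_1$ and $u\not\sim b_2$, then $u\sim a_1,a_2,y$ and $u\not\sim x$.*

We have $u\sim a_1$, because of $(b_1;u,a_1,b_2)$, and then $u\sim a_2$ by (i). Next $u\sim y$, because of $(a_2;y,u,b_2)$, and $u\not\sim x$, because of $(u;x,a_2,b_1)$.

Suppose $u$ is mixed on $A$. Then (i) applies to some square, so $u\not\sim y$. By (ii), $u$ is not mixed on $B$, so it is adjacent to all of $B$. The new square $a_1a_2b_2u$ shows that $(A,B\cup\{u\})$ satisfies our conditions, contradicting maximality.

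Suppose $u$ is mixed on $B$. Then (ii) applies to some square. As $u$ is not mixed on $A$, it is adjacent to all of $A$. The square $ua_2b_2b_1$ shows that $(A\cup\{u\},B)$ contradicts maximality. Hence $(A,B)$ is homogeneous. ∎

**Proof of Proposition 6(2).** By Theorem B and Lemma 7, it remains to exclude the prism, $W_4$ and $W_5$.

Let $C=c_1c_2c_3c_4$ be an induced cycle. By hypothesis and $(\dagger)$, every vertex outside $C$ is adjacent to both ends of an edge of $C$. If $c_1\in S$, the other three members of $S$ lie in the closed neighbourhood of $c_3$, which is impossible. So $S\cap C=\varnothing$.

There are at most eight edges between $C$ and $S$, so each member of $S$ has exactly two neighbours on $C$. Two members cannot have the same two neighbours, by claw-freeness. Thus $S=\{s_1,\dots,s_4\}$, where the neighbours of $s_i$ on $C$ are $c_i,c_{i+1}$, with indices modulo four. This holds for every induced 4-cycle.

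*The prism.* Let its triangles be $a_1a_2a_3$ and $b_1b_2b_3$, with $a_i\sim b_i$. Some $s\in S$ is adjacent to $a_1,b_1$ and not to $a_2,b_2$. The cycle $a_2a_3b_3b_2$ forces $s\sim a_3,b_3$. Then $s$ has four neighbours on $a_1a_3b_3b_1$, a contradiction.

*The wheel $W_4$.* Let $h$ be adjacent to all of $C$, so $h\notin S$. By claw-freeness, $h$ is adjacent to at least one of any two consecutive $s_i$, and to at most two in all. We may assume its neighbours in $S$ are $s_1,s_3$. Then $(h,c_1,c_2;s_3,s_4,s_2)$ is a net.

*The wheel $W_5$.* Let its hub be $h$ and its rim $c_1\cdots c_5$. Every vertex has a neighbour on the rim. Otherwise, as in part (1), we find $x$ at distance two and $y\sim x$ whose rim neighbours are, say, $c_1,c_2$. This gives the net $(y,c_1,c_2;x,c_5,c_3)$.

Some two members $s,s'\in S$ lie outside the closed neighbourhood of $h$. Neither has three consecutive rim neighbours, since together with $h$ this would give a $W_4$. By $(\dagger)$, the rim neighbours of each form an edge. These edges are disjoint, since a common neighbour $c$ gives the claw $(c;s,s',h)$. We may assume they are $c_1c_2$ and $c_3c_4$. Then $(h,c_2,c_3;c_5,s,s')$ is a net. ∎

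## 5. No roots

Let $\operatorname{cl}(G)$ be the number of twin classes of $G$. The next lemma adapts Guay-Paquet's averaging argument [GP].

**Lemma 8.** *Let $(A,B)$ be a homogeneous pair that has a square and contains no root, with $|A|\le|B|$. For $0\le j\le|A|$, choose a $j$-subset $A_j\subseteq A$. Form $G_j$ by replacing the edges between $A$ and $B$ with all edges between $A\setminus A_j$ and $B$. Then:*

1. *$Y_{G,R}$ is a convex combination of the $Y_{G_j,R}$;*
2. *if $G$ is (claw, net)-free, so is each $G_j$;*
3. *$\operatorname{cl}(G_j)<\operatorname{cl}(G)$.*

*Proof.* Put $q=|B|$, and write $(q)_k$ for the falling factorial. Let $r_k(G)$ count the $k$-matchings between $A$ and $B$ that consist of non-edges. Let $\theta_j$ be the probability that a uniformly random injection $A\to B$ uses exactly $j$ non-edges. Counting its $k$-subsets of non-edges gives
$$r_k(G)=\sum_j\theta_j\binom jk(q)_k=\sum_j\theta_j\,r_k(G_j).$$

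Average $Y_G$ over $\mathfrak S_A\times\mathfrak S_B$, and consider the coefficient of a colouring $\kappa$. It is zero unless $\kappa$ is proper on all edges other than those between $A$ and $B$. That condition is invariant under the group and is the same for every $G_j$. Suppose it holds, and let $k$ colours appear on both $A$ and $B$. The group is transitive on $k$-matchings, so the coefficient is $r_k(G)$ divided by the total number of $k$-matchings. The same holds for $G_j$. Averaging further gives $Y_{G,R}=\sum_j\theta_jY_{G_j,R}$.

Take a square $a_1a_2b_2b_1$. Let $G'$ be the subgraph induced by $a_1,a_2,b_1$ and the vertices outside $A\cup B$. Then $G_j$ is obtained from $G'$ by replacing $a_1,a_2,b_1$ with the possibly empty sets of twins $A\setminus A_j$, $A_j$, $B$. The claw and the net have no twins, which proves the second statement.

In $G$, the twin class of $b_2$ lies in $B\setminus\{b_1\}$, because no outside vertex is mixed on $A$. Hence $\operatorname{cl}(G_j)\le\operatorname{cl}(G')<\operatorname{cl}(G)$. ∎

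**Theorem 9.** *If $G$ is (claw, net)-free, then $X_G$ is $e$-positive.*

*Proof.* Induct on $\operatorname{cl}(G)$. We may assume $G$ is connected. If $\alpha(G)\le3$, apply Theorem 4. Otherwise apply Proposition 6. If $G$ is a proper circular-arc graph, use Theorem A. If it has a homogeneous pair with a square, use Lemma 8 with $R=\varnothing$ and induction. ∎

## 6. One root

Fix a root $v$ and a commuting variable $t$. Define a linear map by
$$\Phi(p_\pi)=t^{|B|-1}\prod_{C\in\pi,\ C\ne B}p_{|C|},$$
where $B$ is the block containing $v$. Put $\varepsilon_k=\sum_{j=0}^k(-t)^je_{k-j}$. Applying (1) to $K_\pi$ gives
$$\Phi(e_\pi)=(|B|-1)!\,\varepsilon_{|B|-1}\prod_{C\ne B}|C|!\,e_{|C|}.$$
The products $\varepsilon_ke_\lambda$ are linearly independent, and they correspond to the orbits of set partitions under $\mathfrak S_{V\setminus\{v\}}$. So $G$ is $\{v\}$-positive exactly when $\Phi(Y_G)$ is a nonnegative combination of them.

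A graph on $[n]$ is a *natural unit interval graph* if $i<j<k$ and $i\sim k$ imply $i\sim j\sim k$.

**Lemma 10.** *A natural unit interval graph is $\{1\}$-positive.*

*Proof.* Let $\mathbf m(i)$ be the largest element of the closed neighbourhood of $i$. For nonempty $B\subseteq V$, we claim that $\operatorname{ao}(G[B])$ counts the cyclic permutations $\tau$ of $B$ with $\tau(i)\le\mathbf m(i)$.

Both numbers are $1$ when $|B|=1$. Otherwise let $i=\min B$ have $d$ neighbours in $B$. These form a clique, so $\operatorname{ao}(G[B])=d\operatorname{ao}(G[B\setminus\{i\}])$. The permitted cycles on $B$ arise uniquely from those on $B\setminus\{i\}$ by inserting $i$ just before one of these $d$ neighbours. The claim follows by induction.

By (1), and in the notation of Theorem C,
$$\Phi(Y_G)=\sum_\tau(-t)^{|\tau_1|-1}\prod_{j\ge2}(-1)^{|\tau_j|-1}p_{|\tau_j|}.$$
Substituting $(-t)^r=\sum_i(-1)^{r-i}h_{r-i}\varepsilon_i$ gives $\Phi(Y_G)=\sum_kg_k\varepsilon_{n-1-k}$. Apply Theorem C. ∎

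**Proposition 11.** *Let $G^+$ be $G$ with a pendant vertex attached to $v$. If $G^+$ is (claw, net)-free, then $G$ is $\{v\}$-positive.*

*Proof.* Induct on $\operatorname{cl}(G)$. By Theorem 9 we may assume $G$ is connected. The neighbours of $v$ in $G$ form a clique.

Suppose $G$ has an induced 4-cycle. Attach a pendant path of seven new vertices to $v$. Any claw or net in the resulting graph would lie in $G^+$, so there is none. The new graph has $\alpha\ge4$ and contains $C_4+K_1$. Proposition 6(1) gives a homogeneous pair whose vertices all lie on induced 4-cycles. This pair avoids the path and $v$, so it is homogeneous in both $G$ and $G^+$. Lemma 8, applied to $G^+$, shows that each $G_j^+$ is (claw, net)-free. Applied to $G$, it then completes this case by induction.

Suppose $G$ has no induced 4-cycle. Let $L_i$ be the set of vertices of $G$ at distance $i$ from $v$, and let $L_{-1}$ consist of the pendant vertex. We show by induction that each $L_i$ is a clique (compare [HK]).

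Let $a,b\in L_i$ be nonadjacent, with $i\ge1$. A common neighbour in $L_{i-1}$ would be the centre of a claw with a vertex of $L_{i-2}$. So $i\ge2$, and $a,b$ have distinct neighbours $a',b'\in L_{i-1}$, which are adjacent. Let $c\in L_{i-2}$ be a neighbour of $a'$. Then $c\sim b'$, because of $(a';a,b',c)$. A neighbour $d\in L_{i-3}$ of $c$ gives the net $(a',b',c;a,b,d)$, a contradiction.

For $u\in L_i$ with $i\ge0$, put $N^\pm(u)=N(u)\cap L_{i\pm1}$. Within a layer, the sets $N^+(u)$ are nested, and so are the sets $N^-(u)$, since there is no induced 4-cycle. Claw-freeness forbids having both $N^+(u)\supsetneq N^+(u')$ and $N^-(u)\supsetneq N^-(u')$.

Order each layer by increasing $|N^+(u)|-|N^-(u)|$. Along this order the sets $N^+$ weakly increase and the sets $N^-$ weakly decrease. Listing $L_0,L_1,\dots$ in turn therefore gives a natural unit interval labelling with $v$ first. Apply Lemma 10. ∎

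## 7. Several roots, and the proofs of Theorems 1 and 2

**Lemma 12.** *Let $G$ be connected and $R$-positive, with $|R|\ge2$. Then:*

1. *$R$ is a clique;*
2. *for $J\subseteq R$, the number of non-roots whose neighbourhood in $R$ is $J$ depends only on $|J|$;*
3. *if all roots are twins, then $G$ is complete.*

*Proof.* Write $Y_{G,R}=\sum_\sigma c_\sigma e_\sigma$ with $c_\sigma\ge0$. The coefficient of $x_1\cdots x_n$ shows that $\sum_\sigma c_\sigma=1$. Regard $\sigma$ as a random partition with these probabilities. By (2), $c_{\hat1}>0$.

Let $\gamma$ be uniform in $\mathfrak S_{V\setminus R}$, and let $M$ be a set of disjoint 2-subsets of $V$. Take a monomial in which two positions carry the same variable exactly when they form a member of $M$. Its coefficient is the probability that no member of $M$ lies in a block of $\sigma$. It is also the probability that no member of $M$ is an edge of $\gamma G$. Inclusion–exclusion over subsets of $M$ gives
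$$\Pr(\text{each member of }M\text{ lies in a block of }\sigma)=\Pr\bigl(M\subseteq E(\gamma G)\bigr).\tag{6}$$

Let $M=\{uv\}$ with $u,v\in R$. The left side of (6) is positive and the right side is $0$ or $1$, so both are $1$. Thus $R$ is a clique, and $R$ almost surely lies in a single block of $\sigma$.

Let $\beta$ be the number of non-roots in that block, and put $N_v=N(v)\setminus R$. For $J\subseteq R$, sum (6) over all matchings of $J$ into $V\setminus R$. The right side then counts systems of distinct representatives of $(N_v)_{v\in J}$. By Möbius inversion in the partition lattice $\Pi_J$,
$$\mathbb E\,(\beta)_{|J|}=\sum_{\pi\in\Pi_J}\mu(\hat0,\pi)\prod_{C\in\pi}\Bigl|\bigcap_{v\in C}N_v\Bigr|.$$
Since $\mu(\hat0,\hat1)\ne0$, induction shows that $|\bigcap_{v\in J}N_v|$ depends only on $|J|$. Inclusion–exclusion gives the second statement.

If all $N_v$ are equal and have size $\delta$, then $\mathbb E\beta=\delta$ and $\mathbb E\beta(\beta-1)=\delta(\delta-1)$. So $\beta$ has variance zero. As $c_{\hat1}>0$, it follows that $\sigma=\hat1$ almost surely. By (6), $G$ is complete. ∎

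**Proof of Theorem 2.** Unions of complete graphs are $R$-positive for every $R$.

Conversely, let $G$ be $R$-positive and let $C$ be a component. We first show that $C$ is $(R\cap C)$-positive. Take an orbit $O$ of partitions of $C$, and extend its members by making every other component a single block. The extensions lie in one orbit $O'$ of $\mathfrak S_{V\setminus R}$.

Only partitions that refine the partition into components occur in the $e$-expansion of $Y_G$. Since every component has a root, the members of $O'$ of this kind are exactly our extensions. By (2), the coefficient sum over $O'$ is a positive multiple of the sum over $O$ in $Y_C$. So we may assume that $G$ is connected, and that $n\ge2$.

Now $|R|\ge2$. Suppose a non-root has neighbourhood $J$ in $R$ with $\varnothing\ne J\ne R$. By Lemma 12 there are then at least $\binom{|R|}{|J|}\ge|R|$ non-roots, a contradiction. So all roots are twins, and $G$ is complete. ∎

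**Proof of Theorem 1.** Conditions (a)–(c) pass to induced subgraphs. They imply $R$-positivity, by Theorem 9, Proposition 11 and $Y_{K_n}=e_{\hat1}$.

Conversely, let $G$ be hereditarily $R$-positive. The claw and the net are not $e$-positive [S95], so they are not positive for any set of roots. Hence $G$ contains neither, which gives (a).

If (b) fails, a claw or net in $C^+$ uses the pendant vertex. Then $C$ has one of two induced subgraphs: a three-vertex path with centre $v$, or a triangle through $v$ with pendant vertices at its other two corners. By (1), their images under $\Phi$ are, respectively,
$$\varepsilon_2+e_1\varepsilon_1-e_2\varepsilon_0$$
and
$$2\bigl(\varepsilon_4+e_1\varepsilon_3+e_2\varepsilon_2-e_3\varepsilon_1+(e_4+e_1e_3)\varepsilon_0\bigr).$$
Neither is positive, which gives (b).

Finally, let $C$ have at least two roots. They are mutually adjacent, by Lemma 12. By the three-vertex obstruction, the neighbourhood of each root is a clique. The roots are therefore twins, and Lemma 12 gives (c). ∎

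## 8. Proof of Theorem 3

The proof uses the arrangement method of [GZ]. By (1),
$$[\mathbf x_\sigma]Y_G=\sum_{S\subseteq E:\ \sigma\le\pi(S)}(-1)^{|S|}.\tag{7}$$
When $\sigma$ has a single nonsingleton block, this is, up to sign, the domination invariant of network reliability [SC].

Fix a reference orientation, and let $\mathcal F\subseteq\mathbb R^E$ be the affine space of $w$-flows. There is a $w$-flow supported in $S$ exactly when $w$ sums to zero on each component of $(V,S)$. By genericity, this means $\sigma\le\pi(S)$.

**The formula.** If $\mathcal F$ is empty, both sides vanish. If a coordinate $f_e$ vanishes identically on $\mathcal F$, no orientation is counted, and adding or removing $e$ cancels the terms of (7).

Otherwise $\mathcal F$ has dimension $d=|E|-n+k$. The nonempty sets $H_e=\{f\in\mathcal F:f_e=0\}$ form an essential hyperplane arrangement, possibly with repetitions. Its regions correspond, by their sign patterns, to the orientations carrying a strictly positive $w$-flow. A region is bounded exactly when its orientation has no nonzero nonnegative circulation, that is, when it is acyclic.

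By Zaslavsky's theorem [Z] and Whitney's formula, the number of bounded regions is
$$(-1)^d\sum_{T\subseteq E:\ \bigcap_{e\in T}H_e\ne\varnothing}(-1)^{|T|}.$$
Substituting $T=E\setminus S$ turns this into $(-1)^{n-k}$ times (7).

**Nonvanishing.** If a block of $\sigma$ meets two components, the sum (7) is empty. If an edge lies on no path joining two vertices of a block, then adding or removing it cancels the terms of (7).

Suppose neither happens. Take conductances $c\in\mathbb R_{\ge0}^E$ whose support has the same components as $G$. The Laplacian, with one vertex of each component deleted, is then invertible. So there is a unique $w$-flow of the form $f_{uv}=c_{uv}(\xi_u-\xi_v)$ with $\xi\in\mathbb R^V$. By Cramer's rule, each $f_e$ is a rational function of $c$.

Given $e$, choose a path through $e$ whose ends lie in a common block. Extend it to a maximal spanning forest, and let $c$ be the indicator function of that forest. Then $f_e=\pm\sum_{v\in U}w_v$, where $U$ is one side of $e$ in its tree. The set $U$ separates the ends of the path, so $f_e\ne0$.

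Thus no $f_e$ is the zero rational function, and we can choose $c>0$ with all $f_e\ne0$. Orient each edge towards smaller $\xi$. This orientation is acyclic and carries a strictly positive $w$-flow, so the coefficient is nonzero. ∎
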